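\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Hankel determinants of rotation series\\
and the irrationality exponent of Hecke--Mahler numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real number with a Sturmian expansion has irrationality exponent greater than $2$, because its digits contain long repetitions. For general Hecke--Mahler numbers, such as $\sum_k\fl{k\alpha+\rho}^d\,b^{-k}$, this argument is not available. We prove that every irrational Hecke--Mahler number with quasi-polynomial coefficients has exponent greater than $2$. The reason is that the Hankel determinants of the underlying series vanish on long intervals, over any field. We deduce this from Schmidt's theorem on irregularities of distribution.

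The least possible excess over $2$ is exponentially small in the rank of the coefficients. As an application, the expansion of a number of exponent $2$ is never the coding of a rotation of angle $\alpha$ with cut points in $\Q+\Q\alpha$.
\end{abstract}

\section{Introduction}

Let $\F$ be a field. The Hankel determinants of $f=\sum_{k\ge0}a_kx^k\in\F[[x]]$ are
\[
H_0(f)=1,\qquad H_n(f)=\det(a_{i+j})_{0\le i,j<n}\quad(n\ge1).
\]
The irrationality exponent $\mu(\xi)$ of an irrational real number $\xi$ is the supremum of the $\mu$ such that $|\xi-B/A|<A^{-\mu}$ for infinitely many fractions $B/A$. It is at least $2$, with equality for almost all $\xi$.

Allouche, Peyri\`ere, Wen and Wen \cite{APWW} showed that no Hankel determinant of the Thue--Morse sequence vanishes, and Bugeaud \cite{Bu11} deduced that the Thue--Morse--Mahler numbers have exponent $2$. The same value was then obtained for many other Mahler numbers \cite{BHWY}.

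Sturmian numbers behave differently. In the characteristic case their continued fractions go back to B\"ohmer \cite{Bo27}. Adamczewski \cite{Ad10}, using the repetitions found by Berth\'e, Holton and Zamboni \cite{BHZ}, showed that they all have exponent greater than $2$. Bugeaud and Kim \cite{BK19} found the optimal lower bound $2.5099\ldots$, and Bugeaud and Laurent \cite{BL23} determined the continued fractions of the values at $(1/b,1/a)$ of the classical Hecke--Mahler series. The Hankel determinants of the Fibonacci word were evaluated in \cite{KTW}. All these results rest on the combinatorics of Sturmian words.

Less is known about sums such as $\sum_kP(\fl{k\alpha+\rho})b^{-k}$, where $P\in\Z[x]$ is nonconstant. Luca, Ouaknine and Worrell \cite{LOW} proved their transcendence by the Subspace Theorem. As far as we know, it has remained open whether such a number can have exponent $2$, or even bounded partial quotients. We show that it cannot.

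The \emph{rank} of a function $G:\Z^2\to\F$ is the dimension of the space spanned by its translates. For $\alpha$ irrational and $\rho$ real, we call
\begin{equation}\label{f}
f(x)=\sum_{k\ge0}G\bigl(k,\fl{k\alpha+\rho}\bigr)\,x^k
\end{equation}
a \emph{rotation series}. In Section 3 we establish the following statement.

\begin{theorem}\label{T1}
There is an absolute constant $C$ with the following property. Let $f$ be given by \eqref{f} over any field, with $G$ of rank at most $r$, where $r\ge1$. For every denominator $q$ of a convergent of $\alpha$ there is an integer $n$ with $q\le n\le C^rq$ and
\[
H_{n+1}(f)=H_{n+2}(f)=\cdots=H_{n+q}(f)=0 .
\]
\end{theorem}

A \emph{quasi-polynomial} is a function $\Z^2\to\Q$ which is a polynomial on each coset of some subgroup of finite index. It has finite rank.

\begin{theorem}\label{T2}
Let $\alpha>0$ be irrational, let $\rho\in\R$, and let $a\ge1$, $b\ge2$ be integers. Let $G$ be a quasi-polynomial of rank at most $r$. Then the Hecke--Mahler number
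\begin{equation}\label{xi}
\xi=\sum_{k\ge0}\frac{G(k,\fl{k\alpha+\rho})}{b^{k}\,a^{\fl{k\alpha+\rho}}}
\end{equation}
is rational or satisfies $\mu(\xi)\ge2+C^{-r}$.
\end{theorem}

For instance, the exponent of $\sum_k\fl{k\alpha+\rho}^d\,b^{-k}$ is at least $2+C^{-d-1}$ for every $d\ge1$. Theorem \ref{T2} also covers digit sequences in which every repetition has exponent close to $1$ (Example \ref{norep}).

\begin{corollary}\label{C3}
Let $\alpha$ be irrational. Cut $\R/\Z$ into finitely many arcs $[\beta,\beta')$ with end points in $\Q+\Q\alpha$, and label the arcs by digits in base $b$, not all equal. Let $d_k$ be the label of $k\alpha+\rho$. Then $\mu\bigl(\sum_kd_kb^{-k}\bigr)>2$.
\end{corollary}

So no such coding is the expansion of $e$ or of a badly approximable number. The next result shows that the constant $2$ is best possible, and that the excess has to be exponentially small in $r$. Let $\varphi=(1+\sqrt5)/2$.

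\begin{theorem}\label{T4}
There are absolute constants $C_2,c_2>0$ such that the following holds for $\alpha=\varphi$, $\rho=0$ and all large $d$, with $\eps=C_2e^{-c_2d}$.

\emph{(i)} There is a real function $G$ of rank at most $d+1$ such that $H_{n+1}(f)=\cdots=H_{n+L}(f)=0$ implies $L<\eps(n+1)+1$.

\emph{(ii)} There is a quasi-polynomial $G$ of rank at most $2d+2$ such that, for $a=1$ and every $b\ge2$, the number \eqref{xi} is irrational and $\mu(\xi)\le2+4\eps$.
\end{theorem}

The irrational numbers \eqref{xi} have unbounded partial quotients. Hence they satisfy the Littlewood conjecture with any partner, and also its $p$-adic version \cite{MT04}. We obtain nothing on these conjectures in general. We also leave open whether Corollary \ref{C3} holds for arbitrary cut points.

Section 2 reduces Theorem \ref{T1} to a counting problem. Theorem \ref{T2} and Corollary \ref{C3} are proved in Section 4, and Theorem \ref{T4} in Section 5.

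\section{Rotation series}

We write $[x^k]g$ for the coefficient of $x^k$ in a series $g$. For an arc $J$ of $\R/\Z$ and integers $s\le t$ put
\[
U_J(s,t)=\#\{s\le i<t:\ i\alpha\in J\},\qquad
V_J(s,t)=\#\{s\le k<t:\ k\alpha+\rho\in J\}.
\]

In \cite{LOW} a rotation series is made sparse by a finite difference operator whose step is a denominator of $\alpha$. We use a more general multiplier, and choose its coefficients so as to cancel the first remaining terms as well.

Let $J$ be a closed arc, lifted to an interval $[\theta,\theta']$ with $0\le\theta<1$ and $\theta'<\theta+1$. Fix $n\ge1$ and let $I=\{0\le i<n: i\alpha\in J\}$. For $i\in I$ and $k\in\Z$ define integers $m_i$, $l_k$ by
\[
u_i:=i\alpha-m_i\in[\theta,\theta'],\qquad
v_k:=k\alpha+\rho-l_k\in[\theta,\theta+1).
\]
Since $|v_k-u_i|<1$, we have
\begin{equation}\label{floor}
\fl{(k-i)\alpha+\rho}=
\begin{cases}
l_k-m_i&\text{if }u_i\le v_k,\\
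l_k-m_i-1&\text{if }u_i>v_k.
\end{cases}
\end{equation}
The second case can occur only when $k\alpha+\rho\in J$.

\begin{lemma}\label{filter}
Let $f$ be given by \eqref{f}, with $G$ of rank at most $r$. Suppose that
\[
U_J(0,n)>V_J(n,n+n')+r .
\]
Then there is a nonzero polynomial $Q=\sum_{i\in I}Q_ix^i$ such that $[x^k]Qf=0$ for $n\le k<n+n'$, and also for all $k\ge n$ with $k\alpha+\rho\notin J$.
\end{lemma}

\begin{proof}
We first require
\begin{equation}\label{kill}
\sum_{i\in I}Q_i\,G(k-i,l-m_i)=0\qquad\text{for all }(k,l)\in\Z^2 .
\end{equation}
The left side is a function in the span of the translates of $G$. There is a set of at most $r$ points of $\Z^2$, depending only on $G$, on which no nonzero function of this span vanishes identically. So \eqref{kill} amounts to at most $r$ linear equations. By \eqref{floor}, it gives $[x^k]Qf=0$ for all $k\ge n$ with $k\alpha+\rho\notin J$.

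We then require $[x^k]Qf=0$ for the $V_J(n,n+n')$ remaining values of $k$ in $[n,n+n')$. The number $U_J(0,n)$ of unknowns exceeds the total number of equations.
\end{proof}

To pass between such polynomials and Hankel determinants we recall Han's theorem \cite[Theorem 2.1]{Ha16}. Every power series has a finite or infinite expansion
\[
f=\cfrac{\lambda_0x^{\kappa_0}}{D_1-\cfrac{\lambda_1x^{\kappa_0+\kappa_1+2}}{D_2-\cfrac{\lambda_2x^{\kappa_1+\kappa_2+2}}{D_3-\cdots}}}
\]
with constants $\lambda_j\neq0$, integers $\kappa_j\ge0$, and polynomials $D_j$ such that $D_j(0)=1$ and $\deg D_j\le\kappa_{j-1}+1$. Moreover $H_s(f)\ne0$ exactly when $s$ is one of the numbers $s_j=\kappa_0+\cdots+\kappa_{j-1}+j$.

\begin{lemma}\label{hankel}
Let $f\in\F[[x]]$.

\emph{(i)} If $Q\ne0$, $\deg Q<n$ and $[x^k]Qf=0$ for $n\le k<2n+L$, then $H_{n+1}(f)=\cdots=H_{n+L}(f)=0$.

\emph{(ii)} If $H_{n+1}(f)=\cdots=H_{n+L}(f)=0$, then there are $s\le n$ and $Q\neq0$ with $\deg Q\le s$ and $[x^k]Qf=0$ for $s\le k<s+n+L$.
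\end{lemma}

\begin{proof}
(i) We have $\sum_{j=1}^nQ_{n-j}a_{i+j}=[x^{n+i}]Qf=0$ for $0\le i<n+L$. This is a linear relation between the columns of each of the matrices concerned.

(ii) Let $s=s_j$ be the largest index at most $n$ with $H_s(f)\ne0$, and let $P/Q$ be the $j$-th convergent. The three-term recurrence for convergents gives $Q(0)=1$, $\deg Q\le s$ and $\deg P<s$. If the expansion stops there, then $Qf=P$. Otherwise the same recurrence shows that $Qf-P$ has order $2s_j+\kappa_j=s+s_{j+1}-1\ge s+n+L$.
\end{proof}

\begin{example}
A polynomial of degree $d$ in $m$ has rank at most $d+1$, and a function of $m$ with period $M$ has rank at most $M$. The rank of a product is at most the product of the ranks.

Take $G(k,m)=(-1)^m$, $\alpha=\varphi$, $\rho=0$ and $J=[0,5\varphi-8]$. Then $r=1$, $U_J(0,6)=2$ and $V_J(6,13)=0$. Lemma \ref{filter} produces $Q=1-x^5$, and Lemma \ref{hankel} gives $H_7(f)=0$.
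\end{example}

\section{The gaps}

The counts $U_J(0,n)$ and $V_J(n,2n)$ have the same mean value $n|J|$. We must show that the first can exceed the second by any prescribed amount while $n|J|$ stays bounded. We use Schmidt's theorem \cite{Sc72} in its finite form.

\begin{theorem}[Schmidt]\label{schmidt}
There is an absolute constant $c>0$ such that, for all $y_1,\dots,y_T\in[0,1)$, there are $m\le T$ and $y\in[0,1]$ with
\[
\bigl|\#\{j\le m:\ y_j<y\}-my\bigr|>c\log T .
\]
\end{theorem}

Let $q$ be the denominator of a convergent of $\alpha$. We call a closed arc \emph{short} if its length is at most $1/(2q)$. For $0<k<q$ the distance from $k\alpha$ to $\Z$ exceeds $1/(2q)$. Hence two visits of an orbit of the rotation to a short arc are at least $q$ steps apart.

\begin{lemma}\label{excess}
Let $R\ge1$ and $T=\lceil e^{11R/c}\rceil$. There are an integer $n$ with $2Tq\le n\le6Tq$ and a short arc $J$ such that
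\[
U_J(0,n)-V_J(n,2n)>R .
\]
\end{lemma}

\begin{proof}
Put $N=2Tq$. Assume that $U_J(0,n)-V_J(n,2n)\le R$ for all short arcs $J$ and all $n\in[N,3N]$.

\emph{Step 1.} The reflection $z\mapsto(2n-1)\alpha+\rho-z$ exchanges the sets $\{i\alpha:0\le i<n\}$ and $\{k\alpha+\rho:n\le k<2n\}$, and it preserves short arcs. So $|U_J(0,n)-V_J(n,2n)|\le R$. Replacing $J$ by $J-h\alpha$, we see that
\[
E(h,n):=U_J(h,h+n)-V_J(h+n,h+2n)
\]
satisfies $|E(h,n)|\le R$ for all short $J$, all $h\ge0$ and all $n\in[N,3N]$.

\emph{Step 2.} Fix a short arc $J$, and write $U(h)=U_J(0,h)$ and $V(h)=V_J(0,h)$. Then
\[
E(h,n)=(U+V)(h+n)-V(h+2n)-U(h).
\]
Let $0\le s,t\le N$. In the sum
\[
E(0,3N)-E(s,3N-s)-E(2t,3N-t)+E(s+2t,3N-s-t)
\]
the values of $h+n$ are $3N,\,3N,\,3N+t,\,3N+t$, and those of $h+2n$ are $6N,\,6N-s,\,6N,\,6N-s$. The corresponding terms cancel, and we are left with
\begin{equation}\label{additive}
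|U(s+2t)-U(s)-U(2t)|\le4R .
\end{equation}

\emph{Step 3.} Let $g(s)=U(s)-sU(N)/N$, so that $g(0)=g(N)=0$. By \eqref{additive},
\[
|g(s+s')-g(s)-g(s')|\le4R\qquad\text{for all even }s,s'\in[0,N].
\]
Choose an even $s\in[0,N]$ for which $|g(s)|$ is largest. Then $2|g(s)|\le|g(2s)|+4R$. If $2s\le N$, then $|g(2s)|\le|g(s)|$. If $2s>N$, then $|g(2s)|\le|g(2s-N)|+4R\le|g(s)|+4R$. In both cases $|g(s)|\le8R$.

Let $y\in[0,1]$. Rounding $yN$ up to an even integer changes the count below by at most $1$, and the term $y\,U(N)$ by at most $2$. Therefore, for every short arc $J$,
\begin{equation}\label{regular}
\bigl|\#\{0\le i<yN:\ i\alpha\in J\}-y\,U_J(0,N)\bigr|\le8R+3 .
\end{equation}

\emph{Step 4.} By averaging, some closed arc of length $1/(2q)$ contains at least $N/(2q)=T$ of the points $i\alpha$ with $0\le i<N$. Let $i_1\alpha,\dots,i_T\alpha$ be the first $T$ of them in their order along this arc, and put $y_j=i_j/N$. The subarc $J$ from $i_1\alpha$ to $i_m\alpha$ is short and has $U_J(0,N)=m$. So \eqref{regular} gives
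\[
\bigl|\#\{j\le m:\ y_j<y\}-my\bigr|\le8R+3\le c\log T
\]
for all $m\le T$ and $y\in[0,1]$. This contradicts Theorem \ref{schmidt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Lemma \ref{excess} with $R=r+1$, and choose the absolute constant $C$ so that $6T\le C^r$ for all $r\ge1$. As $J$ is short, $V_J(2n,2n+q)\le1$. Hence
\begin{equation}\label{count}
U_J(0,n)>V_J(n,2n+q)+r,\qquad q\le n\le C^rq,\qquad U_J(0,n)\le C^r .
\end{equation}
We conclude by Lemma \ref{filter} with $n'=n+q$ and Lemma \ref{hankel}(i) with $L=q$.
\end{proof}

\section{Application to irrationality exponents}

The polynomial $Q$ found above has a bounded number of terms. This keeps its coefficients small, so that it can be evaluated at a rational point without loss. Theorem \ref{T2} is the case $M=1$ of the next proposition.

\begin{proposition}\label{P}
Let $\alpha,\rho,a,b,G,r$ be as in Theorem \ref{T2}, let $M\ge1$ be an integer, and put $w(k,m)=b^{-\fl{k/M}}a^{-m}$. Then
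\[
\xi=\sum_{k\ge0}(Gw)\bigl(k,\fl{k\alpha+\rho}\bigr)
\]
is rational or satisfies $\mu(\xi)\ge2+C^{-Mr}$.
\end{proposition}

\begin{proof}
We may assume that $G$ is nonzero and takes integer values. Let $f$ be the rotation series of $Gw$, so that $\xi=f(1)$. The rank of $w$ is at most $M$, so that of $Gw$ is at most $Mr$. Let $q$ be a large denominator of a convergent of $\alpha$, and take $n$ and $J$ as in \eqref{count}, with $Mr$ in place of $r$. Implied constants do not depend on $q$.

Write the unknowns of Lemma \ref{filter} as $Q_i=c_i\,w(i,m_i)$. For all $k,l\in\Z$ and $\eta\in\{0,1\}$,
\[
\frac{w(i,m_i)\,w(k-i,\,l-m_i-\eta)}{w(k,l)}\in\{1,a,b,ab\}.
\]
With \eqref{floor} this gives
\[
[x^k]Qf=w(k,l_k)\,e_k\qquad(k\ge0),
\]
where $e_k$ is a linear form in the $c_i$ with integer coefficients of size $(n+k)^{O(1)}$. In the same way, the equations expressing \eqref{kill} for $Gw$ can be written with integer coefficients of size $n^{O(1)}$. The number of unknowns is bounded. By Cramer's rule there is a nonzero integer solution with $|c_i|\le n^{O(1)}$. For this solution $e_k\in\Z$ and $|e_k|\le(n+k)^{O(1)}$, and $e_k=0$ for $n\le k<2n+q$.

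Put $\tau=b^{1/M}a^{\alpha}>1$. Then $w(k,l_k)\asymp\tau^{-k}$ and $w(i,m_i)\asymp\tau^{-i}$. Let
\[
D=b^{\fl{n/M}}a^{\lceil n\alpha+|\rho|\rceil},\qquad
A=D\,Q(1),\qquad B=D\sum_{0\le k<n}w(k,l_k)\,e_k .
\]
We have $D\asymp\tau^n$, the numbers $A$ and $B$ are integers, and
\begin{equation}\label{sizes}
|A|\le\tau^{n+o(n)},\qquad
|A\xi-B|=D\,\Bigl|\sum_{k\ge2n+q}w(k,l_k)e_k\Bigr|\le\tau^{-n-q+o(n)} .
\end{equation}
The elements of $I$ are at least $q\ge C^{-Mr}n$ apart. So the first nonzero term of $Q(1)$ dominates the others, and $A\ne0$ for large $q$.

Suppose that $\xi$ is irrational and that $\mu(\xi)<2+\delta$ with $\delta<C^{-Mr}$. Then
\[
|A\xi-B|\gg|A|^{-1-\delta}\ge\tau^{-(1+\delta)n+o(n)},
\]
which contradicts \eqref{sizes} as $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
We may assume $\alpha>0$. Along every arithmetic progression of $k$ the points $k\alpha+\rho$ are dense in $\R/\Z$. So $(d_k)$ is not ultimately periodic, and $\xi=\sum_kd_kb^{-k}$ is irrational.

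The indicator function of the arc $[\beta,\beta')$ is $z\mapsto\fl{z-\beta}-\fl{z-\beta'}$. Hence $\xi$ is an integer combination of numbers
\[
\xi_\beta=\sum_{k\ge0}\fl{k\alpha+\rho-\beta}\,b^{-k},\qquad \beta=\frac{j\alpha+l}{M},
\]
with $j,l\in\Z$ and a common denominator $M$. For $h=Mk-j$ we have
\[
\fl{k\alpha+\rho-\beta}=\Bigl\lfloor\frac{\fl{h\alpha+M\rho}-l}{M}\Bigr\rfloor,
\qquad k=\fl{h/M}+\lceil j/M\rceil .
\]
Let $G_\beta(h,m)$ be $b^{-\lceil j/M\rceil}\fl{(m-l)/M}$ if $h\equiv-j\pmod M$, and $0$ otherwise. This is a quasi-polynomial, and $\xi_\beta$ differs by a rational number from
\[
\sum_{h\ge0}G_\beta\bigl(h,\fl{h\alpha+M\rho}\bigr)\,b^{-\fl{h/M}} .
\]
Now apply Proposition \ref{P}, with $a=1$, to the corresponding combination of the $G_\beta$.
\end{proof}

\section{The optimality}

In this section $\alpha=\varphi$ and $\rho=0$. Recall that $|k\varphi-m|\ge1/(3k)$ for all integers $k\ge1$ and $m$. We need a local form of the classical discrepancy bound.

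\begin{lemma}\label{upper}
There is an absolute constant $C_1$ such that, for every arc $J$ and every block of $n$ consecutive integers $k$, the number of $k$ with $k\varphi\in J$ differs from $n|J|$ by at most $C_1\log(2+n|J|)$.
\end{lemma}

\begin{proof}
If $n$ is a Fibonacci number, the $n$ points lie within $1/n$ of $n$ equally spaced points, and the error is at most $3$. In general, remove repeatedly a block of the largest possible Fibonacci length. Each removal at least halves the length. After at most $\lceil\log_2(2+n|J|)\rceil$ removals the remaining length $n_0$ satisfies $n_0|J|\le1$. If the remaining block is not empty, it lies in a Fibonacci block of length at most $2n_0$, so its error is at most $5$.
\end{proof}

\begin{example}\label{norep}
Let $M\ge2$, $b=M^2$ and $d_k=(k\bmod M)+M\,(\fl{k\varphi}\bmod M)$. Suppose that $d_{k+q}=d_k$ for $L\ge1$ consecutive values of $k$. Then $M$ divides $q$, and $\fl{(k+q)\varphi}-\fl{k\varphi}$ is one and the same multiple $m$ of $M$ for these $k$. So the points $k\varphi$ avoid an arc of length $|q\varphi-m|\ge M^2/(3q)$. Lemma \ref{upper} gives $L=O(q/M^2)$. Thus all repetitions in $(d_k)$ have exponent $1+O(M^{-2})$. Yet $\mu(\sum_kd_kb^{-k})>2$ by Theorem \ref{T2}.
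\end{example}

Put $\eps=4C_1e^{-d/(2C_1)}$, and let $d\ge2$ be so large that $\eps\le1/4$. Let $E_d$ be the Euler polynomial, defined by $E_d(z)+E_d(z+1)=2z^d$. The coefficients of $2^dE_d$ are integers. The Euler spline
\[
S(z)=(-1)^{\fl z}E_d(z-\fl z)
\]
satisfies $S(z+1)=-S(z)$ and
\begin{equation}\label{spline}
S(z)=E_d(z)\quad(0\le z<1),\qquad S(z)=E_d(z)-2z^d\quad(-1\le z<0).
\end{equation}
So $S$ is of class $C^{d-1}$, and $S^{(d)}$ is a step function with a jump at every integer. The series $f_0=\sum_kS(k\varphi)x^k$ is the rotation series of
\[
G_0(k,m)=(-1)^mE_d(k\varphi-m),
\]
whose rank is at most $d+1$. The next lemma rests on the zero count for splines of Schoenberg and Whitney \cite{SW53}; we include the argument.

\begin{lemma}\label{zeros}
Let $Q\in\R[x]$ be nonzero with $\deg Q<n$, and let $n'=\lceil(1+\eps)n\rceil$. Then $[x^k]Qf_0$ cannot vanish for $n'$ consecutive values of $k\ge n-1$.
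\end{lemma}

\begin{proof}
Assume the contrary, and let $\Phi(z)=\sum_iQ_iS(z-i\varphi)$. For $k\ge n-1$ we have $[x^k]Qf_0=\Phi(k\varphi)$, so $\Phi$ vanishes on $k\varphi+\Z$ for $n'$ consecutive $k$. Call \emph{knots} the points of $i\varphi+\Z$ with $0\le i<n$. The step function $\Phi^{(d)}$ jumps only at knots, and it does jump at $i\varphi$ if $Q_i\ne0$. In particular $\Phi\ne0$.

Suppose first that $\Phi$ vanishes on no interval. On $\R/2\Z$ it has at least $2n'$ zeros, and $\Phi'$ takes both signs between any two of them. Differentiation does not decrease the number of sign changes of a periodic function. So $\Phi^{(d)}$ has at least $2n'$ sign changes. This is impossible, since there are only $2n$ knots modulo $2$.

Hence there are knots $\theta<\theta'<\theta+1$ such that $\Phi$ is zero just to the left of $\theta$ and just to the right of $\theta'$, but vanishes on no subinterval of $[\theta,\theta']$. Let $K$ be the number of knots in $[\theta,\theta']$, and let $Z$ be the number of our zeros $k\varphi+\Z$ in $(\theta,\theta')$. On this interval $\Phi'$ has at least $Z+1$ sign changes. The derivatives of order less than $d$ vanish at both ends, so each further differentiation adds at least one sign change. Thus $\Phi^{(d)}$ has at least $Z+d$ sign changes. It is constant on each of $K-1$ intervals, and therefore $K-Z\ge d+2$.

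Put $t=n(\theta'-\theta)$. Since $(1+\eps)n\le n'\le2n$, Lemma \ref{upper} gives
\[
K-Z\le-\eps t+2C_1\log(2+2t)\le2C_1\log(4C_1/\eps)+\eps=d+\eps .
\]
Here we used $\log y\le y$ with $y=\eps(1+t)/(2C_1)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) Take $G=G_0$. By Lemma \ref{hankel}(ii), and Lemma \ref{zeros} with $s+1$ in place of $n$, we get $n+L<(1+\eps)(s+1)\le(1+\eps)(n+1)$.

(ii) We obtain integer coefficients by taking a trace, and keep the conclusion of Lemma \ref{zeros} by reducing modulo a prime of $\Z[\varphi]$.

\emph{Step 1.} Fix $t>1$ with $\eps t>2C_1\log(2+t)+2d+2$. For an integer $n>t$ let $J=[0,t/n]$, and use the notation of Section 2. The size $\nu$ of $I$ is bounded in terms of $d$. For $Q=\sum_{i\in I}c_ix^i$ consider the equations
\begin{equation}\label{moments}
\sum_{i\in I}(-1)^{m_i}c_i\,u_i^{\,j}=0\qquad(0\le j\le d).
\end{equation}
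They imply \eqref{kill} for $G_0$. By \eqref{spline} they also imply, for $k\ge n$,
\begin{equation}\label{Lambda}
[x^k]Qf_0=\pm2\Lambda_k,\qquad
\Lambda_k:=\sum_{i\in I,\ u_i>v_k}(-1)^{m_i}c_i\,(u_i-v_k)^d .
\end{equation}
Let $n'=\lceil(1+\eps)n\rceil$. Let $\mathcal M$ be the matrix of the linear forms \eqref{moments} and of the forms $\Lambda_k$ with $n\le k<n+n'$. Its entries lie in $\Z[\varphi]$. By Lemma \ref{zeros} its real kernel is trivial, so it has a nonzero minor $\Delta$ of order $\nu$.

The numbers $u_i$ and $u_i-v_k$ that occur are at most $t/n$ in absolute value, and their conjugates are at most $8n$ in absolute value. Each row of $\mathcal M$ is homogeneous of degree at most $d$ in these numbers. So the norm of $\Delta$ is at most $\nu!^2(8t)^{d\nu}$ in absolute value, which is bounded independently of $n$.

\emph{Step 2.} Choose a prime $p\equiv\pm1\pmod5$ above this bound. It splits as $\mathfrak p\bar{\mathfrak p}$ in $\Z[\varphi]$, and $\Delta\notin\mathfrak p$ for every $n$. Take $\gamma\in\bar{\mathfrak p}\setminus\mathfrak p$ and define
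\[
G=\operatorname{Tr}_{\Q(\varphi)/\Q}\bigl(2^d\gamma\,G_0\bigr).
\]
This is an integer-valued quasi-polynomial of rank at most $2d+2$. Let $f$ be its rotation series, and write $e_k=[x^k]Qf$. If the $c_i$ are integers satisfying \eqref{moments}, then \eqref{Lambda} gives
\begin{equation}\label{modp}
e_k=\pm2^{d+1}\operatorname{Tr}(\gamma\Lambda_k)\equiv\pm2^{d+1}\gamma\Lambda_k\pmod{\mathfrak p}\qquad(k\ge n).
\end{equation}
In particular, for $k\ge n$ we have $e_k=0$ unless $k\varphi\in J$.

\emph{Step 3.} Let $n''=\fl{(1-\eps)n}$. By Lemma \ref{upper} and the choice of $t$,
\[
U_J(0,n)-V_J(n,n+n'')>2d+2 .
\]
The system \eqref{moments} consists of $2d+2$ equations over $\Z$. So there are integers $c_i$, with greatest common divisor $1$, which satisfy \eqref{moments} and $e_k=0$ for $n\le k<n+n''$. By Cramer's rule we may take $|c_i|\le n^{O(1)}$.

If $e_k$ vanished for all $n\le k<n+n'$, then \eqref{modp} would put $(c_i)$ in the kernel of $\mathcal M$ modulo $\mathfrak p$. As $\Delta\notin\mathfrak p$, the prime $p$ would divide every $c_i$. Hence the least $k_0\ge n$ with $e_{k_0}\neq0$ satisfies
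\[
(2-\eps)n-1\le k_0\le(2+\eps)n .
\]

\emph{Step 4.} Let $\xi=f(1/b)$, $A_n=b^nQ(1/b)$ and $B_n=\sum_{k<n}e_kb^{n-k}$. Visits of $k\varphi$ to $J$ are at least $n/(3t)$ steps apart, and $|e_k|\le(n+k)^{O(1)}$. So the term $k=k_0$ dominates in
\[
L_n:=A_n\xi-B_n=\sum_{k\ge k_0}e_kb^{n-k}.
\]
For all large $n$ we obtain
\[
|A_n|\le b^{n+o(n)},\qquad
b^{-(1+\eps)n+o(n)}\le|L_n|\le b^{-(1-\eps)n+o(n)} .
\]
Since $L_n\ne0$ and $L_n\to0$, the number $\xi$ is irrational.

We finish by a standard argument (cf.\ \cite{AR09}). Given a fraction $B/A$ with $A$ large, choose $n=(1+o(1))(\log_bA)/(1-\eps)$ such that $A|L_n|\le1/2$. The number $A_n(A\xi-B)$ differs from $AL_n$ by an integer, so its absolute value is at least $A|L_n|$. Hence
\[
\Bigl|\xi-\frac BA\Bigr|\ge\frac{|L_n|}{|A_n|}\ge b^{-(2+\eps)n+o(n)},
\]
and $\mu(\xi)\le(2+\eps)/(1-\eps)\le2+4\eps$.
\end{proof}

\end{document}
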